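\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\U{\mathcal{U}}
\def\SS{\mathcal{S}}
\def\ep{\epsilon}
\def\l{\lambda}
\def\Hol{\operatorname{Hol}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{The optimal functional calculus for sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a holomorphic function $f$, we find the best bound for $\|f(A)\|$ over all Banach space operators with $\|w(w-A)^{-1}\|\le M$ outside a given sector. This bound is the norm of a Banach algebra, the largest one which acts on all such operators. A reproducing formula describes the algebra explicitly, and for large $M$ it gives the norm up to absolute constants. The resulting calculus contains the $\D$- and $\H$-calculi of Batty, Gomilko and Tomilov, and it yields the $\H$-calculus on the smallest possible sector. As an application, the best bound for a holomorphic semigroup with sectoriality constant $M$ is asymptotic to $\pi^{-1}M\log M$, even for matrices on Euclidean spaces.
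\end{abstract}

\maketitle

\section{Introduction}

A functional calculus turns an estimate for a function $f$ into an estimate for an operator $f(A)$. If all that is known about $A$ is a resolvent bound outside a sector, the supremum norm of $f$ does not control $f(A)$, and several stronger norms have been used instead. For generators of bounded holomorphic semigroups, calculi based on Besov norms were developed in \cite{V05}, \cite{Sch1} and \cite{BGT21}. They were extended by Batty, Gomilko and Tomilov in \cite{BGT}, and we begin by recalling the main results of that paper.

Let $\Sigma_\psi:=\{z\ne0:|\arg z|<\psi\}$ for $\psi\in(0,\pi)$. For a closed, densely defined operator $A$ on a complex Banach space $X$ with $\sigma(A)\subset\overline\Sigma_\psi$, put
\[
M_\psi(A):=\sup_{w\notin\overline\Sigma_\psi}\|w(w-A)^{-1}\|.
\]
One says that $A$ is sectorial of angle $\theta$ if $\sigma(A)\subset\overline\Sigma_\theta$ and $M_\psi(A)<\infty$ for all $\psi>\theta$. The Hardy--Sobolev algebra $\H_\psi$ consists of the $f\in\Hol(\Sigma_\psi)$ for which
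\[
\|f'\|_{H^1(\Sigma_\psi)}:=\sup_{|\alpha|<\psi}\int_0^\infty\big(|f'(re^{i\alpha})|+|f'(re^{-i\alpha})|\big)\,dr<\infty .
\]
These functions are bounded, and $|f(\infty)|+\|f'\|_{H^1(\Sigma_\psi)}$ is equivalent to a Banach algebra norm. By \cite[Theorems 1.2 and 1.3]{BGT}, if $A$ is sectorial of angle less than $\psi$, there is a unique bounded homomorphism $\Upsilon_A:\H_\psi\to L(X)$ which sends $(w-\cdot)^{-1}$ to $(w-A)^{-1}$ for $w\notin\overline\Sigma_\psi$, and
\begin{equation}\label{bgt}
\|\Upsilon_A(f)\|\le|f(\infty)|+\tfrac12M_\psi(A)\|f'\|_{H^1(\Sigma_\psi)} .
\end{equation}
This is the $\H$-calculus. For angles less than $\pi/2$ it contains the $\D$-calculus of \cite[Theorem 1.1]{BGT}. The latter is defined on the algebra $\D_\infty$ of all $f\in\Hol(\C_+)$ such that $(\Re z)^s|z|^{-s-1}f'(z)$ is integrable over the right half-plane $\C_+$ for some $s>-1$.

For Ritt operators, the discrete counterparts of these operators, a Hardy--Sobolev calculus was recently constructed by Borichev, Gomilko and Tomilov \cite{BoGT}. Earlier, Vitse \cite{V04,V04b} had used multipliers of Cauchy--Stieltjes integrals for the same class. All these calculi provide upper bounds. It is natural to ask which functions act on every operator with a given resolvent bound, and what the best estimate is. We answer both questions here.

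Let $\SS(\psi,M)$ be the class of all operators as above with $M_\psi(A)\le M$. Throughout, we assume that
\begin{equation}\label{par}
0<\psi<\pi,\qquad M>1,\qquad \delta:=\arcsin(1/M),\qquad\theta:=\psi-\delta>0 .
\end{equation}
Every $A\in\SS(\psi,M)$ is sectorial of angle $\theta$, and the scalars $e^{\pm i\theta}$ belong to $\SS(\psi,M)$. So we call $\theta$ the \emph{critical angle}. Let $\Gamma_\psi:=\partial\Sigma_\psi\setminus\{0\}$ and $k_w(z):=w/(w-z)$. Define $\U_{\psi,M}$ to be the space of all functions
\begin{equation}\label{rep}
f(z)=c+\sum_{n\ge1}\int_{\Gamma_\psi}k_w(z)^n\,d\mu_n(w),\qquad z\in\Sigma_\theta,
\end{equation}
where $c\in\C$, the $\mu_n$ are complex measures, and $|c|+\sum_nM^n\|\mu_n\|<\infty$. The infimum of this sum over all representations is denoted by $\|f\|_{\psi,M}$. We set $\|f\|_{\psi,M}=\infty$ if $f\notin\U_{\psi,M}$.

\begin{thm}\label{T1}
Assume \eqref{par}. Then $\U_{\psi,M}$ is a Banach algebra. For a closed, densely defined operator $A$ with $\sigma(A)\subset\overline\Sigma_\psi$, the next two conditions are equivalent:
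\begin{enumerate}[\rm(i)]
\item $M_\psi(A)\le M$;
\item there is a contractive homomorphism $\Phi_A:\U_{\psi,M}\to L(X)$ with $\Phi_A(k_w)=w(w-A)^{-1}$ for all $w\notin\overline\Sigma_\psi$.
\end{enumerate}
Such a homomorphism is unique, and it extends the $\H_\varphi$-calculus for every $\varphi\in(\theta,\pi)$. Moreover, for every $f\in\Hol(\Sigma_\theta)$,
\begin{equation}\label{exact}
\|f\|_{\psi,M}=\sup_A\|f(A)\|,
\end{equation}
where $A$ runs over the diagonalizable operators in $\SS(\psi,M)$ which act on finite-dimensional spaces and have their eigenvalues in $\Sigma_\theta$.
\end{thm}

We refer to $\Phi_A$ as the \emph{$\U$-calculus}, and write $f(A)$ for $\Phi_A(f)$. By \eqref{exact}, neither the algebra nor the estimate can be improved. The formula \eqref{rep} does not show how to recognize the members of $\U_{\psi,M}$, and our main result does this. It involves two seminorms. The first is that of Cauchy transforms:
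\[
[f]_\varphi:=\inf\Big\{\|\mu\|:\ f=c+\int_{\Gamma_\varphi}k_w\,d\mu(w)\text{ on }\Sigma_\varphi\Big\}.
\]
The second is defined for $0<\eta\le\min(\theta,\pi/6)$ by
\[
N_{\theta,\eta}(f):=\sum_{n\ge1}\sqrt n\,\frac{\sin^n\eta}{n!}\sum_\pm\int_0^\infty\big|f^{(n)}(re^{\pm i(\theta-\eta)})\big|\,r^{n-1}\,dr .
\]
It integrates a weighted sum of Taylor coefficients over a family of discs which touch $\Gamma_\theta$ from inside.

\begin{thm}\label{T2}
Assume \eqref{par}.
\begin{enumerate}[\rm(i)]
\item For every $\eta$ with $0<\eta\le\min(\theta,\delta,\pi/6)$,
\[
\U_{\psi,M}=\{f\in H^\infty(\Sigma_\theta):N_{\theta,\eta}(f)<\infty\}.
\]
In particular, the set $\U_{\psi,M}$ depends only on the critical angle.
\item If $M\ge2$ and $\psi\ge2\delta$, then for every $f\in\U_{\psi,M}$,
\[
\tfrac12\|f\|_{\psi,M}\le|f(\infty)|+M[f]_\theta+MN_{\theta,\delta}(f)\le110\,\|f\|_{\psi,M}.
\]
\end{enumerate}
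\end{thm}

For $\psi=\pi/2$, which is the case of bounded holomorphic semigroups, (ii) applies to all $M\ge2$. One consequence is that the $\H$-calculus exists at the critical angle itself, although the spectrum may then meet $\Gamma_\theta$. The bound remains linear in $M$, and the factor $M$ is needed only in front of the weaker seminorm $[f]_\theta$.

\begin{thm}\label{T3}
Assume \eqref{par}. Then $\H_\theta$ is a proper subalgebra of $\U_{\psi,M}$. Let $M':=1/\sin\min(\theta,\delta,\pi/6)$, so that $M'=M$ if $M\ge2$ and $\psi\ge2\delta$. For all $A\in\SS(\psi,M)$ and $f\in\H_\theta$,
\begin{align*}
\|f(A)\|&\le|f(\infty)|+2M'[f]_\theta+6\|f'\|_{H^1(\Sigma_\theta)}\\
&\le|f(\infty)|+(M'+6)\|f'\|_{H^1(\Sigma_\theta)} .
\end{align*}
\end{thm}

Finally we let $M\to\infty$. Write $\|f\|^{\rm E}_{\psi,M}$ for the supremum in \eqref{exact} restricted to Euclidean spaces.

\begin{thm}\label{T4}
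\begin{enumerate}[\rm(i)]
\item For every $\psi\in(0,\pi)$ and $f\in\Hol(\Sigma_\psi)$,
\[
\lim_{M\to\infty}M^{-1}\|f\|_{\psi,M}=\lim_{M\to\infty}M^{-1}\|f\|^{\rm E}_{\psi,M}=[f]_\psi\in[0,\infty].
\]
\item As $M\to\infty$,
\begin{align*}
\|e^{-z}\|_{\pi/2,M}&=\pi^{-1}M\log M+O(M),\\
\|e^{-z}\|^{\rm E}_{\pi/2,M}&=\pi^{-1}M\log M+O(M\log\log M).
\end{align*}
\end{enumerate}
\end{thm}

Thus the best coefficient of $M_\psi(A)$ in an estimate such as \eqref{bgt} is exactly $[f]_\psi$. Upper bounds of order $M\log M$ for semigroups are known from \cite{Sch1}, \cite{BGT21} and \cite{HL}, and for powers of Ritt operators from \cite{Bak} and \cite{Sch2}. We are not aware of earlier lower bounds of this order. Part (ii) and Corollary \ref{ritt} show that the logarithm is necessary in both settings.

Two of our devices have precedents. Expressing resolvent bounds by a homomorphism from a universal algebra is the idea behind the algebraic form of the Hille--Yosida theorem \cite{Kis}. Quotient algebras were used as extremal examples by Nikolski \cite{Nik}. We do not treat $M=1$, which is the setting of contraction semigroups, or $\theta\le0$, where there is no open sector on which to define the functions. Nor do we determine $\|f\|^{\rm E}_{\psi,M}$ for fixed $M$.

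\section{Preliminaries}

\subsection*{Notation}
Let $\Omega_\psi:=\{w\ne0:|\arg w|\ge\psi\}$, and $k_\infty:=1$. For $f$ holomorphic near $\zeta$, put
\[
a_n(f;\zeta):=\zeta^nf^{(n)}(\zeta)/n!.
\]
The limit of $f$ at $+\infty$ along the real axis is denoted by $f(\infty)$. For a measure $\ell$ we write $\ell(f)=\int f\,d\ell$. The Gaussian $\gamma_\ep(x):=(2\pi\ep^2)^{-1/2}e^{-x^2/(2\ep^2)}$ satisfies
\begin{equation}\label{gauss}
|\gamma_\ep(x+i\alpha)|=e^{\alpha^2/(2\ep^2)}\gamma_\ep(x),\qquad x,\alpha\in\R .
\end{equation}

\subsection*{Elementary inequalities}
Let $0<\alpha<\pi$, and suppose that the angle between $w$ and $z$, measured in $[0,\pi]$, is at least $\alpha$. Then $|w-z|\ge\big||w|e^{i\alpha}-|z|\big|$, and so
\begin{equation}\label{dist}
\begin{aligned}
|w-z|&\ge\max(|w|,|z|)\sin\min(\alpha,\pi/2),\\
|w-z|&\ge(|w|+|z|)\sin(\alpha/2).
\end{aligned}
\end{equation}
If $|z|=1$, then also
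\begin{equation}\label{int}
\int_0^\infty\frac{|w|\,dr}{|w-rz|^2}\le\int_{-\infty}^\infty\frac{dr}{|e^{i\alpha}-r|^2}=\frac{\pi}{\sin\alpha}.
\end{equation}

\subsection*{Hypergeometric series}
Let $(s)_n:=s(s+1)\cdots(s+n-1)$ and $c_n:=n!/(1/2)_n$. Induction gives
\begin{equation}\label{cn}
c_n\ge\sqrt{n+1}\quad(n\ge0),\qquad c_n\le2\sqrt n\quad(n\ge1).
\end{equation}
For $s\in\C$ and $0<\alpha<\pi/2$ one has \cite[15.1.17, 15.1.18]{AS}
\begin{align}
\sum_{n\ge0}\frac{(s)_n(-s)_n}{(1/2)_n\,n!}\sin^{2n}\alpha&=\cos2s\alpha,\label{hyp1}\\
\sum_{n\ge0}\frac{(1/2+s)_n(1/2-s)_n}{(1/2)_n\,n!}\sin^{2n}\alpha&=\frac{\cos2s\alpha}{\cos\alpha}.\label{hyp2}
\end{align}

\subsection*{Cauchy transforms}
For $z\in\Sigma_\psi$, the function $w\mapsto k_w(z)$ is bounded and continuous on $\Omega_\psi$, and holomorphic in the interior. Hence
\begin{equation}\label{sweep}
k_w(z)^n=\int_{\Gamma_\psi}k_v(z)^n\,d\omega_w(v),\qquad w\in\Omega_\psi,\ n\ge1,
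\end{equation}
where the probability measure $\omega_w$ is harmonic measure for $\Omega_\psi$. So the measures in \eqref{rep} and in the definition of $[f]_\psi$ may be taken on $\Omega_\psi$ without changing the infima. In particular, $[f]_\varphi\le[f]_\psi$ if $\varphi<\psi$. In either representation, $c=f(\infty)$ by dominated convergence.

\begin{lemma}\label{cauchy}
Let $f\in\Hol(\Sigma_\psi)$.
\begin{enumerate}[\rm(i)]
\item $[f]_\psi=\sup|\ell(f)|$, where $\ell$ runs over the finitely supported measures on $\Sigma_\psi$ with $\ell(1)=0$ and $\sup_{w\in\Omega_\psi}|\ell(k_w)|\le1$.
\item If $f\in\H_\psi$, then $[f]_\psi\le\frac12\|f'\|_{H^1(\Sigma_\psi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $z\in\Sigma_\psi$, the function $w\mapsto k_w(z)$ lies in $C_0(\Gamma_\psi\cup\{\infty\})$. By the Banach--Alaoglu theorem, the integrals $\int k_w\,d\mu(w)$ over $\Gamma_\psi\cup\{\infty\}$ with $\|\mu\|\le1$ form a set $K$ which is compact for pointwise convergence. Therefore $\{f:[f]_\psi\le1\}=\C+K$, and this set is closed and absolutely convex. The continuous functionals for pointwise convergence are the finitely supported measures, so the bipolar theorem applies.

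(ii) This is implicit in \cite{BGT}. With $\nu=\pi/(2\psi)$ and $2f_\psi(t)=f(te^{i\psi})+f(te^{-i\psi})$, \cite[Proposition 4.19]{BGT} states that
\[
f(z)=f(\infty)-\frac2\pi\int_0^\infty f_\psi'(t)\operatorname{arccot}\big((z/t)^\nu\big)\,dt .
\]
By \cite[Lemma 4.20 and Remark 4.21]{BGT}, $\operatorname{arccot}(z^\nu)=\int k_w(z)\,d\mu(w)$ for a positive measure $\mu$ on $\Omega_\psi$ of mass $\pi/2$. Thus $[f]_\psi\le\|f_\psi'\|_{L^1}\le\frac12\|f'\|_{H^1(\Sigma_\psi)}$.
\end{proof}

\section{The Banach algebras $\U_{\psi,M}$}\label{alg}

Let $\tau_w:=k_w/M$, and let $B$ be the closed unit ball of $\U_{\psi,M}$. By \eqref{dist},
\[
q(z):=\sup_{w\in\Omega_\psi}|\tau_w(z)|<1,\qquad z\in\Sigma_\theta,
\]
and $q$ is bounded away from $1$ on smaller sectors. So \eqref{rep} converges locally uniformly, and $\|f\|_\infty\le\|f\|_{\psi,M}$. Being a quotient of a space of measures by a closed subspace, $\U_{\psi,M}$ is a Banach space.

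\begin{lemma}\label{ball}
In the topology of pointwise convergence on $\Sigma_\theta$, the set $B$ is compact, and it is the closed absolutely convex hull of the functions $\tau_w^n$ with $w\in\Gamma_\psi$, $n\ge0$.
\end{lemma}

\begin{proof}
Let $Y$ be the locally compact space $\N\times(\Gamma_\psi\cup\{\infty\})$ with one isolated point added, at which we place the function $1$. Since $q(z)<1$, the map $(n,w)\mapsto\tau_w(z)^n$ belongs to $C_0(Y)$ for every $z\in\Sigma_\theta$. So integration is continuous from the measures on $Y$, with the weak* topology, to functions on $\Sigma_\theta$. Mass at $(n,\infty)$ produces a constant, and it can be moved to the isolated point without increasing the norm. Hence the infimum defining $\|f\|_{\psi,M}$ is attained, and $B$ is the image of the unit ball of measures. That ball is weak* compact, and its finitely supported members are weak* dense in it.
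\end{proof}

The definition of $\U_{\psi,M}$ uses only powers of single resolvents. The next result shows that nothing is gained by allowing products of different ones.

\begin{prop}\label{algebra}
The space $\U_{\psi,M}$ is a Banach algebra. The map $w\mapsto k_w$ is continuous from $\Omega_\psi$ to $\U_{\psi,M}$, and \eqref{rep} converges in $\U_{\psi,M}$ as a series of Bochner integrals. The rational functions which are bounded at infinity and have their poles in $\Gamma_\psi$ are dense.
\end{prop}

\begin{proof}
By Lemma \ref{ball}, to obtain $B\cdot B\subset B$ it is enough to show that $\tau_v^m\tau_w^n\in B$ for $v,w\in\Gamma_\psi$ and $m,n\ge1$.

Suppose that $\psi\ge\pi/2$, or that $v$ and $w$ lie on the same ray. Then $u_t:=t/v+(1-t)/w$ belongs to $\Omega_\psi\cup\{0\}$ for $0\le t\le1$. Thus $1-u_tz\ne0$ for $z\in\Sigma_\theta$, and Feynman's form of the Beta integral gives
\[
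\frac1{(1-z/v)^m(1-z/w)^n}=\frac{\Gamma(m+n)}{\Gamma(m)\Gamma(n)}\int_0^1\frac{t^{m-1}(1-t)^{n-1}}{(1-u_tz)^{m+n}}\,dt .
\]
So $\tau_v^m\tau_w^n$ is an average of the functions $\tau_{1/u_t}^{m+n}$, which lie in $B$ by \eqref{sweep}.

In the remaining case, $\psi<\pi/2$ and the angle between $v$ and $w$ is $2\psi$. By partial fractions and \eqref{dist},
\[
\tau_v\tau_w=\frac{w\tau_v-v\tau_w}{M(w-v)},\qquad\frac{|v|+|w|}{M|w-v|}\le\frac{\sin\delta}{\sin\psi}<1 .
\]
Induction on $m+n$ now shows that $\tau_v^m\tau_w^n\in B$.

Continuity follows from the identity
\begin{equation}\label{resid}
k_v-k_w=(w/v-1)(k_w-1)k_v,
\end{equation}
and it implies the remaining statements.
\end{proof}

\begin{lemma}\label{nest}
Let $0<\eta\le\delta$. Then $\|k_v\|_{\psi,M}\le1/\sin\eta$ for all $v\in\Omega_{\theta+\eta}$, and
\[
\|f\|_{\psi,M}\le\|f\|_{\theta+\eta,1/\sin\eta},\qquad f\in\Hol(\Sigma_\theta).
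\]
\end{lemma}

\begin{proof}
By \eqref{sweep} we may suppose that $v\in\Gamma_{\theta+\eta}$. Draw the line through $v$ perpendicular to the nearer ray of $\Gamma_\theta$, and let $w$ be the point where it meets the adjacent ray of $\Gamma_\psi$. Then $|w|\sin\delta-|w-v|=|v|\sin\eta$. Therefore
\begin{equation}\label{neumann}
(v-z)^{-1}=\sum_{n\ge0}(w-v)^n(w-z)^{-n-1}
\end{equation}
has norm at most $(|v|\sin\eta)^{-1}$. It follows that $(k_v\sin\eta)^n\in B$ for all $n$, and Lemma \ref{ball} gives the second assertion.
\end{proof}

\section{A reproducing formula and the norm of $\U_{\psi,M}$}

\subsection{The reproducing formula}
In this subsection we assume that $\delta\le\min(\theta,\pi/6)$, and we put $\varphi:=\theta-\delta/4$. For $r>0$ let
\[
\zeta_\pm:=re^{\pm i(\theta-\delta)},\qquad w_\pm:=re^{\pm i\psi}.
\]
These points are mirror images in the rays of $\Gamma_\theta$. We will recover $f$, up to a smoother function $Pf$, from its Taylor coefficients at $\zeta_\pm$ and the powers of $k_{w_\pm}$. Define
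\[
Pf(x):=\int_0^\infty p(r)f(rx)\,dr,\qquad p(r):=\frac{\sin4\delta}{\pi(r^2-2r\cos4\delta+1)} .
\]
We need the classical integral
\begin{equation}\label{pmel}
\int_0^\infty p(r)r^{-s}\,dr=\frac{\sin((\pi-4\delta)s)}{\sin\pi s},\qquad|\Re s|<1 .
\end{equation}
In particular, $P1=1-4\delta/\pi$.

\begin{prop}\label{repro}
Let $f\in\Hol(\Sigma_\theta)$ with $[f]_\varphi<\infty$. Then for $x>0$,
\begin{multline}\label{formula}
f(x)=\frac{4\delta}\pi f(\infty)+Pf(x)\\
+\frac{\cot\delta}\pi\sum_{n\ge1}(-1)^nc_n\sin^{2n}\delta\sum_\pm\int_0^\infty a_n(f;\zeta_\pm)\,k_{w_\pm}(x)^n\,\frac{dr}r .
\end{multline}
\end{prop}

\begin{proof}
The formula is true for constants. Let $f=k_v$ with $v\in\Omega_\varphi$, so that $a_n(f;\zeta)=v\zeta^n(v-\zeta)^{-n-1}$. The angle between $v$ and $\zeta_\pm$ is at least $3\delta/4$, and $\psi\ge2\delta$. So \eqref{dist} gives
\begin{equation}\label{dom}
|a_n(k_v;\zeta_\pm)|\le\frac{|v|\,r}{|v-\zeta_\pm|^2}\Big(\sin\frac{3\delta}4\Big)^{1-n},\qquad|k_{w_\pm}(x)|\le\frac1{\sin2\delta}.
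\end{equation}
Also $\sin^2\delta\le\frac4{3\sqrt3}\sin\frac{3\delta}4\sin2\delta$, and $4<3\sqrt3$. Together with \eqref{int} and \eqref{cn}, this shows that the series and integrals in \eqref{formula} converge absolutely, with bounds independent of $v$ and $x$. By Fubini's theorem it is enough to prove \eqref{formula} for $f=k_v$. Both sides are then continuous in $x>0$ and in $v\in\Omega_\varphi$, and holomorphic in $v$ in the interior. So we may assume that $v<0$, and after a dilation that $f(z)=(1+z)^{-1}$.

We compare the Mellin transforms $\int_0^\infty(\cdot)\,x^{s-1}dx$ of the two sides for $\Re s=1/2$. The transform of $f$ is $m(s):=\pi/\sin\pi s$. The series can be transformed term by term: use \eqref{dom} for all but one of the factors $k_{w_\pm}(x)$, and integrate the last one against $x^{-1/2}dx$. Since $k_{w_\pm}(x)=(1+e^{\pm i(\pi-\psi)}x/r)^{-1}$, each term is a multiplicative convolution. Rotating the ray of integration in Euler's Beta integral, we find
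\begin{align*}
\int_0^\infty a_n(f;\zeta_\pm)\,r^{s-1}\,dr&=e^{\mp i(\theta-\delta)s}\,\frac{(-1)^n(s)_n}{n!}\,m(s),\\
\int_0^\infty\frac{y^{s-1}\,dy}{(1+e^{\pm i(\pi-\psi)}y)^n}&=-e^{\mp i(\pi-\psi)s}\,\frac{(-s)_n}{(n-1)!}\,\frac\pi{s\sin\pi s}.
\end{align*}
Now $(\theta-\delta)+(\pi-\psi)=\pi-2\delta$. Thus the last line of \eqref{formula} has transform
\[
-m(s)\,\frac{2\cot\delta\,\cos((\pi-2\delta)s)}{s\sin\pi s}\sum_{n\ge1}n\,\frac{(s)_n(-s)_n}{(1/2)_n\,n!}\sin^{2n}\delta .
\]
Differentiating \eqref{hyp1} with respect to $\alpha$ shows that the sum is $-s\tan\delta\,\sin2s\delta$. The transform is therefore
\[
m(s)\,\frac{2\sin(2\delta s)\cos((\pi-2\delta)s)}{\sin\pi s}=m(s)\Big(1-\frac{\sin((\pi-4\delta)s)}{\sin\pi s}\Big).
\]
By \eqref{pmel}, this is the transform of $f-Pf$. Since $f(\infty)=0$, the proof is complete.
\end{proof}

\begin{cor}\label{upper}
If $f\in\Hol(\Sigma_\theta)$ and $[f]_\varphi+N_{\theta,\delta}(f)<\infty$, then
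\[
\|f\|_{\psi,M}\le|f(\infty)|+2M[f]_\varphi+\frac{2\cot\delta}\pi N_{\theta,\delta}(f).
\]
\end{cor}

\begin{proof}
Let $\alpha:=\psi-\varphi=5\delta/4$, and let $\arg v=\pm\varphi$. In the integral defining $Pk_v(x)$, turn the ray of integration through the angle $\mp\alpha$. No pole is crossed, so
\[
Pk_v(x)=e^{\mp i\alpha}\int_0^\infty p(re^{\mp i\alpha})\,k_{ve^{\pm i\alpha}/r}(x)\,dr,
\]
and here $ve^{\pm i\alpha}/r\in\Gamma_\psi$. The new ray makes angles $11\delta/4$ and $21\delta/4<\pi$ with the poles $e^{\pm4i\delta}$ of $p$. By \eqref{int} and the Cauchy--Schwarz inequality,
\[
\int_0^\infty|p(re^{\mp i\alpha})|\,dr\le\frac{\sin4\delta}{\sin(11\delta/4)}\le\frac{16}{11}<2 .
\]
Integrating in $v$, we see that the first two terms on the right of \eqref{formula} add up to $f(\infty)+\int_{\Gamma_\psi}k_w(x)\,d\nu(w)$, where $\|\nu\|\le2[f]_\varphi$. By \eqref{cn} and $M\sin\delta=1$, the last term has the form \eqref{rep} with $c=0$ and $\sum_nM^n\|\mu_n\|\le2\pi^{-1}\cot\delta\,N_{\theta,\delta}(f)$. So $f$ agrees on $(0,\infty)$, and hence on $\Sigma_\theta$, with a function whose norm obeys the stated bound.
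\end{proof}

\subsection{The reverse estimates}
We return to the general assumption \eqref{par}.

\begin{prop}\label{lower}
Let $f\in\U_{\psi,M}$ and $0<\eta\le\min(\theta,\delta,\pi/6)$. Then
\[
[f]_\theta\le\frac{\|f\|_{\psi,M}}{M-1},\qquad N_{\theta,\eta}(f)\le92\tan\delta\,\|f\|_{\psi,M}.
\]
\end{prop}

\begin{proof}
Both seminorms are lower semicontinuous for locally uniform convergence, by Lemma \ref{cauchy}(i) and Fatou's lemma. They vanish on constants and are invariant under dilations. By Proposition \ref{algebra}, it suffices to consider $f=\tau_w^m$ with $m\ge1$, $w\in\Gamma_\psi$ and $|w|=1$.

Clearly $[\tau_w]_\theta\le1/M$. For $m\ge2$ let
\[
h(z):=\tau_w(z)^m-M^{-1}\tau_w(z)^{m-1}=\frac{wz\,\tau_w(z)^{m-2}}{M^2(w-z)^2}.
\]
Since $|\tau_w|\le1$ on $\Gamma_\theta$, Cauchy's formula and \eqref{int} give
\[
[h]_\theta\le\frac1{2\pi}\int_{\Gamma_\theta}|h(z)|\,\frac{|dz|}{|z|}\le\frac1{M^2\sin\delta}=\frac1M .
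\]
By induction, $[\tau_w^m]_\theta\le1/(M-1)$ for all $m$.

For the second estimate, let $\zeta=re^{\pm i(\theta-\eta)}$, and put
\[
a:=r\sin\eta,\qquad b:=\sin\delta,\qquad t:=r\cos\eta-\cos\delta .
\]
The angle between $w$ and $\zeta$ is at least $\delta+\eta$, so
\[
|w-\zeta|\ge d:=|r-e^{i(\delta+\eta)}|=\big(t^2+(a+b)^2\big)^{1/2}.
\]
Let $D:=d-a$, so that $D\ge b$. By \eqref{dist}, $d\ge r\sin2\eta\ge\sqrt3\,a$, whence $a\le3D/2$. Since $t^2=(D-b)(D+b+2a)\le4(D^2-b^2)$, we obtain
\begin{equation}\label{D}
D^2\ge b^2+t^2/4 .
\end{equation}
Next,
\[
\sin^n\eta\,|a_n(\tau_w^m;\zeta)|\le\binom{m+n-1}n\frac{b^ma^n}{d^{m+n}}=\Big(\frac bD\Big)^m\pi_n,
\]
where $\pi_n:=\binom{m+n-1}n(1-a/d)^m(a/d)^n$, $n\ge0$, is a negative binomial distribution with mean $y:=ma/D$. Therefore
\[
\sum_{n\ge1}\sqrt n\,\sin^n\eta\,|a_n(\tau_w^m;\zeta)|\le(b/D)^m\min(y,\sqrt y).
\]
It remains to show that the integral $J$ of the right-hand side against $dr/r$ is at most $46\tan\delta$.

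If $m=1$, then \eqref{D} and $\sin\eta\le b$ give
\[
J\le\frac{b^2}{\cos\eta}\int_\R\frac{dt}{b^2+t^2/4}=\frac{2\pi b}{\cos\eta}\le8\tan\delta .
\]
Let $m\ge2$ and $r_0:=\frac12\cos\delta$. By \eqref{D} and Bernoulli's inequality, $(b/D)^m\le(1+mt^2/(8b^2))^{-1}$. For $r\ge r_0$ we use $\sqrt y\le\sqrt{2m}$. This range contributes at most
\[
\frac{\sqrt{2m}}{r_0\cos\eta}\int_\R\frac{dt}{1+mt^2/(8b^2)}=\frac{8\pi\tan\delta}{\cos\eta}\le30\tan\delta .
\]
For $r\le r_0$ we have $|t|\ge r_0$ and $y\le mr$. This range contributes at most $8b^2/r_0\le16\tan\delta$.
\end{proof}

\subsection{Description of the algebra}

\begin{lemma}\label{inner}
Let $0<\eta\le\min(\theta,\pi/6)$, and let $f\in H^\infty(\Sigma_\theta)$ with $N_{\theta,\eta}(f)<\infty$. Then $f\in\H_\varphi$ for every $\varphi\in(0,\theta)$.
\end{lemma}

\begin{proof}
We may assume that $\ep:=\varphi-(\theta-\eta)\in(0,\eta)$. For $\zeta=re^{\pm i(\theta-\eta)}$, the point $z=\zeta e^{\pm i\ep}\cos\ep$ lies on $\Gamma_\varphi$, and $|z-\zeta|=r\sin\ep$. Taylor expansion gives
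\[
r|f'(z)|\le\sum_{n\ge1}n\sin^{n-1}\ep\,|a_n(f;\zeta)|\le C_{\ep,\eta}\sum_{n\ge1}\sqrt n\,\sin^n\eta\,|a_n(f;\zeta)| .
\]
So $f'$ is integrable over $\Gamma_\varphi$. By Cauchy's inequalities, $zf'(z)$ is bounded on $\Sigma_\varphi\cup\Gamma_\varphi$. In the variable $\log z$ it is a bounded holomorphic function on a strip, with integrable boundary values. Its Poisson representation shows that its $L^1$-norms on the interior lines are bounded, which means that $f\in\H_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) One inclusion is contained in Proposition \ref{lower}. Conversely, let $f\in H^\infty(\Sigma_\theta)$ with $N_{\theta,\eta}(f)<\infty$. By Lemmas \ref{inner} and \ref{cauchy}(ii), $[f]_{\theta-\eta/4}<\infty$. Corollary \ref{upper}, with $\eta$ in the role of $\delta$, shows that $f\in\U_{\theta+\eta,1/\sin\eta}$. By Lemma \ref{nest}, $f\in\U_{\psi,M}$.

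(ii) Now $\delta\le\min(\theta,\pi/6)$. The first inequality follows from Corollary \ref{upper}, because $[f]_\varphi\le[f]_\theta$ and $\cot\delta\le M$. The second follows from Proposition \ref{lower}, because $1+M/(M-1)+92/\cos\delta\le110$.
\end{proof}

\section{Hardy--Sobolev algebras at the critical angle}

\begin{prop}\label{HS}
If $f\in\H_\theta$ and $0<\eta\le\min(\theta,\pi/6)$, then
\[
N_{\theta,\eta}(f)\le8\tan\eta\,\|f'\|_{H^1(\Sigma_\theta)}.
\]
\end{prop}

\begin{proof}
Normalize so that $\|f'\|_{H^1(\Sigma_\theta)}=1$. For $p=1,2$, let $H^p(\Sigma_\theta)$ be defined by the $L^p$-norms on symmetric pairs of rays. With $\nu=2\theta/\pi$, the map $g\mapsto(\nu z^{\nu-1})^{1/p}g(z^\nu)$ is an isometry of $H^p(\Sigma_\theta)$ onto $H^p(\Sigma_{\pi/2})$, and this space coincides isometrically with $H^p(\C_+)$ \cite[Corollary 4.3]{BGT}. By the Riesz factorization, $f'=gh$, where $g$ and $h$ have norm $1$ in $H^2(\Sigma_\theta)$.

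The Paley--Wiener theorem for a strip, in the variable $\log z$, gives
\[
g(z)=\frac1{\sqrt{2\pi}}\int_\R\hat g(t)z^{-1/2+it}\,dt,\qquad\int_\R2\cosh(2\theta t)\,|\hat g(t)|^2\,dt=1 .
\]
Passing from $g$ to $a_j(g;\cdot)$ multiplies $\hat g(t)$ by $\binom{-1/2+it}j$. Define $x_j\ge0$ by
\[
x_j^2:=c_j\sin^{2j}\eta\sum_\pm\int_0^\infty|a_j(g;re^{\pm i(\theta-\eta)})|^2\,dr,\qquad j\ge0 .
\]
By Plancherel's theorem and \eqref{hyp2} with $s=it$,
\[
\sum_{j\ge0}x_j^2=\int_\R\frac{\cosh2\eta t}{\cos\eta}\,2\cosh(2(\theta-\eta)t)\,|\hat g(t)|^2\,dt\le\frac1{\cos\eta}.
\]
Define $y_k$ in the same way from $h$. Leibniz's rule reads
\[
a_n(f;\zeta)=\frac\zeta n\sum_{j+k=n-1}a_j(g;\zeta)\,a_k(h;\zeta).
\]
By the Cauchy--Schwarz inequality and \eqref{cn},
\[
N_{\theta,\eta}(f)\le\sin\eta\sum_{j,k\ge0}K(j+1,k+1)\,x_jy_k,
\]
where $K(u,v):=\max(u,v)^{-1/2}(uv)^{-1/4}$. This kernel is symmetric and decreasing in each variable, so
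\[
\sum_{v\ge1}K(u,v)v^{-1/2}\le\int_0^\infty K(u,v)v^{-1/2}\,dv=8u^{-1/2}.
\]
By Schur's test, the double sum is at most $8/\cos\eta$.
\end{proof}

\begin{cor}\label{HScor}
Let $M'$ be as in Theorem \ref{T3}. Then $\H_\theta\subsetneq\U_{\psi,M}$, and
\[
\|f\|_{\psi,M}\le|f(\infty)|+2M'[f]_\theta+6\|f'\|_{H^1(\Sigma_\theta)},\qquad f\in\H_\theta .
\]
\end{cor}

\begin{proof}
Put $\eta=\min(\theta,\delta,\pi/6)$. The estimate follows from Lemma \ref{nest}, Corollary \ref{upper} with $\eta$ in the role of $\delta$, and Proposition \ref{HS}, since $16/\pi<6$. By Lemma \ref{cauchy}(ii), the inclusion is continuous.

Let $w=e^{i\psi}$. On the ray $z=re^{i\theta}$ one has $|w-z|^2=\sin^2\delta+(r-\cos\delta)^2$. Therefore
\[
\|(\tau_w^m)'\|_{H^1(\Sigma_\theta)}\ge m\int_0^\infty(1+x^2)^{-(m+1)/2}\,dx\to\infty,\qquad m\to\infty,
\]
whereas $\tau_w^m\in B$. By the open mapping theorem, the inclusion is proper.
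\end{proof}

\section{The $\U$-calculus and its compatibility}

Let $A\in\SS(\psi,M)$. By Neumann series, $k_w(A):=w(w-A)^{-1}$ exists and has norm at most $M$ for all $w\in\Omega_\psi$. The series \eqref{neumann}, with $A$ in place of $z$, shows that $A$ is sectorial of angle $\theta$. For $f$ as in \eqref{rep} we define
\begin{equation}\label{def}
\Phi_A(f):=c+\sum_{n\ge1}\int_{\Gamma_\psi}k_w(A)^n\,d\mu_n(w),
\end{equation}
which converges in operator norm. Since $\sigma(A)$ need not lie in the domain of $f$, this definition requires justification.

\begin{lemma}\label{welldef}
The operator \eqref{def} does not depend on the representation of $f$.
\end{lemma}

\begin{proof}
Fix $\varphi\in(\theta,\psi)$. For $\ep>0$ and $g\in\U_{\psi,M}$, let
\[
S_\ep g(z):=\int_0^\infty\gamma_\ep(\log(r/z))\,g(r)\,\frac{dr}r,\qquad z\in\Sigma_\varphi .
\]
Then $S_\ep g(\infty)=g(\infty)$, and integration by parts gives
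\[
z(S_\ep g)'(z)=\int_0^\infty\gamma_\ep(\log(r/z))\,g'(r)\,dr .
\]
The integrals $\int_0^\infty|(\tau_w^n)'|\,dr\le nq(1)^{n-1}\int_0^\infty|\tau_w'|\,dr$ are bounded uniformly in $n\geq 1$ and $w\in\Gamma_\psi$. So $\int_0^\infty|g'|\,dr\le C\|g\|_{\psi,M}$. By \eqref{gauss}, $S_\ep$ is a bounded operator from $\U_{\psi,M}$ to $\H_\varphi$.

For $w\in\Gamma_\psi$, the functions $k_{w/r}^n$ depend continuously on $r$ in $\H_\varphi$, by \eqref{resid}, and they all have the same norm. Moreover
\[
S_\ep(k_w^n)=\int_0^\infty\gamma_\ep(\log r)\,k_{w/r}^n\,\frac{dr}r,
\]
since the two sides agree on $(0,\infty)$. Now apply $\Upsilon_AS_\ep$ to \eqref{rep}, which converges in $\U_{\psi,M}$. We obtain
\[
\Upsilon_A(S_\ep f)=\int_0^\infty\gamma_\ep(\log r)\,T(r)\,\frac{dr}r,
\]
where $T(r):=c+\sum_{n}\int k_{w/r}(A)^n\,d\mu_n(w)$. The function $T$ is bounded and norm-continuous. Hence $T(1)=\lim_{\ep\to0}\Upsilon_A(S_\ep f)$, and this limit depends only on $f$.
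\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Assume (i). By Lemma \ref{welldef}, $\Phi_A$ is a linear contraction. On rational functions with poles in $\Gamma_\psi$ it is the usual rational calculus. So it is multiplicative, by the density statement in Proposition \ref{algebra}. If $v\notin\overline\Sigma_\theta$, then $k_v\in\U_{\psi,M}$ by Lemma \ref{nest}. The identity $k_v\,(1-(w/v-1)(k_w-1))=k_w$ from \eqref{resid}, with any $w\in\Gamma_\psi$, then gives $\Phi_A(k_v)=k_v(A)$. This proves (ii). Conversely, (ii) implies (i) because $\|k_w\|_{\psi,M}\le M$ for $w\in\Omega_\psi$.

Any homomorphism as in (ii) sends $1$ to the identity, because $k_w(A)$ has dense range. By Proposition \ref{algebra} it is therefore unique. If $\varphi>\theta$, restriction maps $\H_\varphi$ continuously into $\H_\theta$, and so into $\U_{\psi,M}$ by Corollary \ref{HScor}. The uniqueness of the $\H$-calculus shows that $\Phi_A=\Upsilon_A$ on $\H_\varphi$. Theorem \ref{T3} now follows from Corollary \ref{HScor} and Lemma \ref{cauchy}(ii).

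It remains to prove \eqref{exact}. If $Ax=\l x$ with $\l\in\Sigma_\theta$, then \eqref{def} gives $\Phi_A(f)x=f(\l)x$. So the supremum is at most $\|f\|_{\psi,M}$. For the converse, let $E\subset\Sigma_\theta$ be finite and non-empty. The unital algebra $\U_{\psi,M}$ separates points, so restriction maps it onto $\C^E$. Give $\C^E$ the quotient norm, and let $A_E$ be multiplication by $z$. Then $k_w(A_E)$ is multiplication by $k_w$, so $A_E\in\SS(\psi,M)$. Suppose that $\|f(A_E)\|\le1$ for all $E$. Then $f|_E=f(A_E)1$ has quotient norm at most $1$ for all $E$, so $f$ lies in the pointwise closure of $B$. By Lemma \ref{ball}, $f\in B$.
\end{proof}

We can also identify the largest domain for a calculus which applies to all generators of bounded holomorphic semigroups at once. By \cite{BGT}, the algebra $\mathcal A:=\bigcap_{\varphi<\pi/2}\H_\varphi$ acts on all of them.

\begin{cor}
The algebra $\mathcal A$ strictly contains $\D_\infty$. If $f\in\Hol(\C_+)\setminus\mathcal A$, there is a sectorial operator $A$ of angle less than $\pi/2$, on a reflexive space, with the following property. No bounded operator $T$ satisfies $Tx=f(\l)x$ whenever $Ax=\l x$ and $\l\in\C_+$.
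\end{cor}

\begin{proof}
The inclusion is \cite[Lemma 4.13]{BGT}. The function $\exp(1/(z-i))$ belongs to $\mathcal A$. It is not in $\D_\infty$, since each function in $\D_\infty$ is bounded by a multiple of a power of $|z|/\Re z$ \cite[Corollary 3.13]{BGT}.

If $f\notin\mathcal A$, then $\|f\|_{\pi/2,M}=\infty$ for some $M$, by Theorem \ref{T2}(i) and Lemma \ref{inner}. Use \eqref{exact} to choose finite-dimensional $A_j\in\SS(\pi/2,M)$ with $\|f(A_j)\|\to\infty$, and let $A$ be their $\ell^2$-direct sum.
\end{proof}

\section{Some applications to norm-estimates}

\subsection{Estimates which are linear in the sectoriality constant}
The next lemma realizes a given functional as a corner entry of a matrix.

\begin{lemma}\label{matrix}
Let $\ell$ be a finitely supported measure on $\C$ with $\ell(1)=0$, and let $E:=\operatorname{supp}\ell\cup\{1\}$. There is a diagonalizable operator $A$ on a Euclidean space, with $\sigma(A)\subset E$, such that for all $h:E\to\C$,
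\[
|\ell(h)|\le\|h(A)\|\le|\ell(h)|+\max_E|h|+\|h-h(1)\|_{L^2(|\ell|)} .
\]
\end{lemma}

\begin{proof}
On $\C\oplus L^2(|\ell|)\oplus\C$, define
\[
\rho(h)(\alpha,u,\beta):=\Big(h(1)\alpha+\ell\big((h-h(1))u\big)+\ell(h)\beta,\ \ hu+(h-h(1))\beta,\ \ h(1)\beta\Big).
\]
This is an upper triangular $3\times3$ block matrix. Since $\ell(1)=0$, we have $\rho(1)=I$ and
\[
\ell(gh)=g(1)\ell(h)+\ell\big((g-g(1))(h-h(1))\big)+\ell(g)h(1).
\]
So the corner entries of $\rho(gh)$ and $\rho(g)\rho(h)$ agree, and the other entries clearly agree too. Thus $\rho$ is a unital homomorphism on $\C^E$. Then $A:=\rho(z)$ is diagonalizable, and $h(A)=\rho(h)$. The estimates follow by considering the corner, the diagonal and the superdiagonal separately.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
If $[f]_\psi<\infty$, then
\[
\|f\|^{\rm E}_{\psi,M}\le\|f\|_{\psi,M}\le|f(\infty)|+M[f]_\psi .
\]
For the lower bound, let $\ell$ be as in Lemma \ref{cauchy}(i), and apply Lemma \ref{matrix} to $L\ell$, where $L>0$. The functions $k_w$, $w\in\Omega_\psi$, are uniformly bounded on $E$. So $M_\psi(A)\le L+C_\ell(1+\sqrt L)$, while $\|f(A)\|\ge L|\ell(f)|$. For large $M$ we have $E\subset\Sigma_\theta$, and we may take $L=M-C_\ell(1+\sqrt M)$. Hence $\liminf M^{-1}\|f\|^{\rm E}_{\psi,M}\ge|\ell(f)|$. Now take the supremum over $\ell$.
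\end{proof}

\subsection{Semigroups and Ritt operators}
From now on $\psi=\pi/2$, and $C$ denotes absolute constants. The next lemma uses a continuous version of Fej\'er's bounded polynomials with large partial sums.

\begin{lemma}\label{fejer}
There is a constant $C_0\ge2$ with the following property. For every $\eta\in(0,1/4]$ there is a measure $\ell$ on $\Gamma_{\pi/2-\eta}$ such that
\[
\ell(1)=0,\qquad\|\ell\|\le C_0/\eta,\qquad|\ell(e^{-z})|\ge\pi^{-1}\log(1/\eta)-C_0,
\]
and, for all $w\in\Omega_{\pi/2}$,
\[
|\ell(k_w)|\le1,\qquad\int|k_w|^2\,d|\ell|\le C_0/\eta .
\]
\end{lemma}

\begin{proof}
Let $h_0(t):=\pi^{-1}\big(-\log|1-t|-1+|1-t|\big)$ for $0<t<2$, and $h_0(t):=0$ otherwise. Put
\[
G_0(\l):=\l\int_0^2e^{-\l t}h_0(t)\,dt .
\]
Since $h_0$ is integrable and $O(t^2)$ at $0$, we have $|G_0(\l)|\le C|\l|\min(1,(\Re\l)^{-3})$ on $\C_+$. For $\beta\in\R$, integration by parts gives
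\[
G_0(i\beta)=\frac{2ie^{-i\beta}}\pi\int_0^1(1-x)\frac{\sin\beta x}x\,dx=\frac{2ie^{-i\beta}}\pi\int_0^\beta\frac{1-\cos y}{y^2}\,dy .
\]
So $|G_0|\le1$ on $i\R$, and hence on $\C_+$ by the Phragm\'en--Lindel\"of principle.

The function $G(\l):=\int_0^\infty\gamma_\eta(\log(r/\l))\,G_0(r)\,dr/r$ is holomorphic on $\C\setminus(-\infty,0]$. By Cauchy's theorem,
\[
G(\l)=\int_0^\infty\gamma_\eta(\log r+i\alpha)\,G_0(re^{i\alpha}\l)\,\frac{dr}r\qquad\text{if }|\alpha+\arg\l|\le\pi/2 .
\]
Taking $\alpha=0$ shows that $|G(\l)|\le1$ for $\Re\l\ge0$, $\l\ne0$. If $|\arg\l|\le\pi/2+\eta$, choose $|\alpha|\le2\eta$ with $|\alpha+\arg\l|\le\pi/2-\eta$. Then \eqref{gauss} gives
\begin{equation}\label{G}
|G(\l)|\le C\min\big(|\l|,\,1,\,\eta^{-3}|\l|^{-2}\big).
\end{equation}
Define $\ell$ by
\[
\ell(h):=\frac1{2\pi i}\int_{\Gamma_{\pi/2+\eta}}h(-\l)\,G(\l)\,\frac{d\l}\l,
\]
with the contour oriented upwards. By \eqref{G}, $\|\ell\|\le C\log(1/\eta)$ and $d|\ell|\le C|dz|/|z|$. Closing the contour to the right, we obtain $\ell(1)=0$ and $\ell(k_w)=G(-w)$. The region $|z|\le|w|/2$ contributes at most $4\|\ell\|$ to $\int|k_w|^2\,d|\ell|$. By \eqref{int}, the rest contributes at most $C/\eta$.

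On the imaginary axis, $G(\l)/\l$ is the Fourier transform of the function $h(t):=\int_0^\infty\gamma_\eta(\log r)\,h_0(t/r)\,dr/r$. To compute $\ell(e^{-z})$, move the contour to that axis and use Fourier inversion. Since $\pi h_0(t)\ge-\log|1-t|-1$ for all $t>0$, and $|1-e^{-x}|\le|x|e^{|x|}$, we find
\[
\ell(e^{-z})=h(1)\ge\frac1\pi\int_\R\gamma_\eta(x)\big(-\log|x|-|x|-1\big)\,dx\ge\frac1\pi\log\frac1\eta-C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
The upper bound is the usual contour estimate; compare \cite[Section 3]{HL}. Let $A$ be as in \eqref{exact}. Integrate $(2\pi i)^{-1}e^{-z}(z-A)^{-1}$ over the left half of the unit circle, the segments $\pm i[1,M]$, and the rays
\[
z=\pm iy+(y-M)/(2M),\qquad y\ge M .
\]
On the rays, Neumann series give $\|(z-A)^{-1}\|\le2M/y\le2$. The three parts contribute at most $eM/2$, $\pi^{-1}M\log M$ and $2\sqrt5M/\pi$ respectively. Thus $\|e^{-z}\|_{\pi/2,M}\le\pi^{-1}M\log M+3M$.

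For the first lower bound, let $M$ be large and take $\ell$ from Lemma \ref{fejer} with $\eta=C_0/M$. Then $\sin\eta>1/M$. So $\ell$ is carried by $\Sigma_\theta$, and $|k_w|\le M$ on its support. It follows that $|\ell(k_w^n)|\le M^{n-1}$ for all $n\ge1$ and $w\in\Omega_{\pi/2}$. Integrating \eqref{rep} against $\ell$, we obtain
\[
\|e^{-z}\|_{\pi/2,M}\ge M|\ell(e^{-z})|\ge\pi^{-1}M\log M-CM .
\]

For the Euclidean bound take $\eta=(\log M)^2/M$. Replace $\ell$ by its image under a finitely-valued Borel map $\kappa$ of $\Gamma_{\pi/2-\eta}$ into itself. This preserves $\ell(1)=0$. The functions $k_w$, $w\in\Omega_{\pi/2}$, and $e^{-z}$ are uniformly bounded and equicontinuous at each point of $\Gamma_{\pi/2-\eta}$. So we may let $\kappa$ tend pointwise to the identity and use dominated convergence, uniformly in $w$. This gives a finitely supported $\ell$ which satisfies the estimates of Lemma \ref{fejer}, with $1+1/M$ in place of $1$ and $C_0+1$ in place of $C_0$.

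Apply Lemma \ref{matrix} to $L\ell$, where $0<L\le M$. The eigenvalues of the resulting matrix $A$ lie in $\Sigma_\theta$, and
\[
M_{\pi/2}(A)\le L+1+\frac1{\sin\eta}+C\sqrt{M/\eta}\le L+\frac{C_1M}{\log M}
\]
for an absolute constant $C_1$. With $L=M-C_1M/\log M$, we have $A\in\SS(\pi/2,M)$ and
\[
\|e^{-A}\|\ge L\big(\pi^{-1}\log(1/\eta)-C\big)\ge\pi^{-1}M\log M-CM\log\log M .\qedhere
\]
\end{proof}

The Ritt constant of a bounded operator $T$ with spectrum in the closed unit disc is $R(T):=\sup_{|\zeta|>1}\|(\zeta-1)(\zeta-T)^{-1}\|$. Bakaev \cite{Bak} proved that $\sup_n\|T^n\|\le aR(T)\log(aR(T))$ for an absolute constant $a$; see also \cite{Sch2}. The order of this bound cannot be improved.

\begin{cor}\label{ritt}
For all large $K$ there is an operator $T$ on a Euclidean space with $R(T)\le K$ and
\[
\sup_{n\ge1}\|T^n\|\ge\pi^{-1}K\log K-CK\log\log K .
\]
\end{cor}

\begin{proof}
Let $A$ be the matrix just constructed, with $M=K-1$, and let $T_n:=I-A/n$. Then $(\zeta-1)(\zeta-T_n)^{-1}=k_w(A)$, where $w=n(1-\zeta)$. The condition $|\zeta|>1$ becomes $|w-n|>n$. The compact sets $\{|w-n|\ge n\}\cup\{\infty\}$ in the Riemann sphere decrease to $\{\Re w\le0\}\cup\{\infty\}$, and $w\mapsto k_w(A)$ is continuous on the sphere away from $\sigma(A)\subset\C_+$. So $R(T_n)\le K$ for large $n$. Since $T_n^n\to e^{-A}$, we may take $T=T_n$ with $n$ large.
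\end{proof}

\end{document}
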